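# No-harm principle, private information, and Pareto optimality in the long run

Claude

*Autonomous unpublished manuscript*

**Abstract.** Private information is the standard explanation for the failure of bargaining to exhaust mutual gains. This paper shows that under Mill's no-harm principle it can postpone these gains but cannot prevent them. Any number of players, each privately informed about her own preferences, revise a reference point in a finite game over an infinite horizon. No-harm equilibria exist, and every one of them reaches an ex post Pareto optimal outcome with probability one. The time required is of order $1/(1-\delta)$, where $\delta$ is the discount factor, and this order cannot be improved. Strategies may be mixed and history dependent, and beliefs need only satisfy a weakening of the usual support restriction. Within a broad class of laws, the no-harm principle is the only one that guarantees efficiency.

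## 1 Introduction

> "...with respect to his own feelings and circumstances, the most ordinary man or woman has means of knowledge immeasurably surpassing those that can be possessed by any one else." (Mill, 1859)

Mill's case for liberty rests partly on the fact that people know things about themselves that others do not. The modern case against Coase (1960) rests on the same fact. People who can conceal their interests will misrepresent them, and agreements that would benefit everyone may then be lost (Myerson and Satterthwaite, 1983).

Hargreaves Heap and Ismail (2021) propose that Mill's no-harm principle (NHP) supports two welfare theorems for games: constrained rational play leads to a Pareto optimum, and every Pareto optimum results from some reference point. Their players know one another's pay-offs and deliberate for finitely many steps. They ask whether the theory extends to infinite horizons, and which other frameworks give strategic foundations for Pareto optimality. They also remark that their definitions extend to incomplete information. The harder question is whether efficiency does.

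I prove that it does, in the long run. There are $n$ players, each with finitely many possible types, and the prior is any distribution with full support. There need be no money and there is no mediator. It need not be known that any improvement is possible. Nevertheless, **every no-harm equilibrium almost surely reaches an outcome that is Pareto optimal for the players' true preferences**. The probability of remaining inefficient vanishes in real time, uniformly over equilibria and as proposals become arbitrarily frequent. To my knowledge, no earlier Coase theorem covers arbitrary finite games with private information on all sides.

Two further results accompany this one. First, the NHP is necessary: every other law in a broad class leaves some game permanently inefficient in all of its equilibria. Second, the method applies to ordinary alternating-offer bargaining between a privately informed buyer and seller. There, with a smallest unit of money, all gains from trade are eventually realized without any constraint on actions.

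Section 2 sketches the approach and section 3 gives the model. Section 4 states the results and shows why their assumptions are needed. Section 5 offers illustrations, section 6 discusses the literature, and section 7 concludes. The main proof is in the Appendix.

## 2 An informal sketch of the challenges of private information

The first challenge is that only the victim may know that she would be harmed. Hargreaves Heap and Ismail follow Brams (1994) in letting players change their actions one at a time. I instead let one player name a destination, and then ask the others in turn to endorse it or object. Under the NHP, anyone who would be harmed objects. I also apply the principle to the proposer, whereas they allow self-harm. Section 4.1.1 shows why this matters here. The principle leaves the central incentive problem intact, because a player who would gain can still object in the hope of something better.

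The second challenge is time. There is no last move, and the reference point is actually played in each period. Waiting is therefore costly, and a willingness to wait conveys information.

The third challenge is beliefs. Suppose that anyone who suggests a compromise is taken to be a weak type who is about to concede everything. The compromise is then refused, and an impasse can last forever. Such an inference is reasonable at first. It is less reasonable once the player has repeatedly declined opportunities that the weak type would have seized. I require only that, after enough such evidence, a single unexpected move does not revive the discredited type.

## 3 The no-harm principle in games with private information

### 3.1 The setup

Let $N=\{1,\dots,n\}$ with $n\ge2$. Let $A\subseteq\prod_iA_i$ be a finite set of feasible action profiles; in a normal form game it is the whole product. Player $i$ privately knows her type $\theta_i$, which lies in a finite set $\Theta_i$ and never changes. The prior $p$ on $\Theta=\prod_i\Theta_i$ has full support and may be correlated.

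The utility $u_i(\cdot,\theta_i)$ ranks $A$ strictly. Thus $b$ is *Pareto optimal at* $\theta$ if no $a$ satisfies $u_i(a,\theta_i)>u_i(b,\theta_i)$ for all $i$. Fix positive numbers $g,\bar g,\lambda$ such that
$$g\le |u_i(a,\theta_i)-u_i(b,\theta_i)|\le\bar g\quad\text{for all }i,\ \theta_i,\ a\ne b,\qquad \lambda\le\frac{\min p}{\max p}.$$

#### 3.1.1 Moves, reference points, and pay-offs

Period $t=0,1,\dots$ begins with a *reference point* $b_t\in A$, where $b_0$ is given. The role of proposer rotates cyclically, starting from any player. The proposer passes or proposes some $a\neq b_t$. The others then respond in cyclic order by endorsing or objecting.

A pass or an objection ends the period with $b_{t+1}=b_t$. If everyone endorses, there is a *reform* and $b_{t+1}=a$. All moves are public. Player $i$ receives
$$(1-\delta)\sum_{t\ge0}\delta^tu_i(b_{t+1},\theta_i),\qquad 0<\delta<1.$$

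#### 3.1.2 The no-harm principle

**Definition 1 (No-harm principle).** At reference point $b$, proposing or endorsing $a$ is available to type $\theta_i$ if and only if $u_i(a,\theta_i)>u_i(b,\theta_i)$.

Passing is always available. For objections, either of two conventions may be adopted. If harm is *unverifiable*, anyone may object. If harm is *verifiable*, a player may object exactly when she would be harmed or her own action would change. Theorems 1 and 2 hold under both conventions.

Let $\Theta_i(h)$ be the set of types to which all of $i$'s moves in the history $h$ were available. Only histories at which all these sets are non-empty are considered. Write $hm$ for $h$ followed by the move $m$. A strategy specifies a distribution $\sigma_i(\cdot\mid\theta_i,h)$ over available moves for each $h$ at which $i$ moves and each $\theta_i\in\Theta_i(h)$.

### 3.2 The no-harm equilibrium

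Beliefs are described by *weights* $w_i(\cdot\mid h)\in\Delta(\Theta_i(h))$. These are initially uniform, and $w_i$ changes only when $i$ moves. Put
$$\bar\sigma(m\mid h)=\sum_{\theta_i}w_i(\theta_i\mid h)\,\sigma_i(m\mid\theta_i,h).$$
If this is zero, $m$ is a *surprise*. Otherwise Bayes's rule applies:
$$w_i(\theta_i\mid hm)=w_i(\theta_i\mid h)\,\frac{\sigma_i(m\mid\theta_i,h)}{\bar\sigma(m\mid h)}.\tag{1}$$
Type $\theta_i$'s belief about $\theta_{-i}$ is proportional to $p(\theta)\prod_{j\ne i}w_j(\theta_j\mid h)$. Let $U_i(\theta_i,h)$ be her expected pay-off at $h$ under this belief and $\sigma$.

The pair $(\sigma,w)$ is a *perfect Bayesian equilibrium* (PBE) if no type at any history gains from another strategy that uses available moves (cf. Fudenberg and Tirole, 1991). Every sequential equilibrium gives such a pair, with weights equal to limits of normalized likelihoods.

A move $m$ by $i$ at $h$ is a *mistake for* $\theta_i$ unless $\theta_i\in\Theta_i(hm)$ and $U_i(\theta_i,hm)=U_i(\theta_i,h)$. In a PBE, a mistake is thus a move that this type could not have made, or would strictly have lost by making. Let $e_i(\theta_i,h)$ count the mistakes for $\theta_i$ among the moves that $i$ has made after her last surprise in $h$, or since the beginning if there was none.

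**Definition 2 (No-harm equilibrium).** Fix an integer $M\ge1$. A PBE is a *no-harm equilibrium* (NHE) of order $M$ if it satisfies the following *evidence condition*. Whenever $i$ makes a move $m$ at $h$ that is available to some type of positive weight,
$$e_i(\theta_i,h)\ge M\quad\Longrightarrow\quad w_i(\theta_i\mid hm)=0.$$

By (1), a type with $e_i(\theta_i,h)\ge1$ already has zero weight at $h$. The evidence condition therefore follows from the familiar *support restriction*, under which a type of zero weight is never revived (Grossman and Perry, 1986; Osborne and Rubinstein, 1990). That restriction can conflict with existence (Madrigal, Tan and Werlang, 1987). The evidence condition does not, and $M$ may be as large as one likes.

## 4 Existence, efficiency, and necessity

Existence follows from the uniform trembles of Harsanyi and Selten (1988).

**Theorem 1 (Existence).** *For every game, initial reference point and discount factor, there is a sequential equilibrium that is an NHE of order 2.*

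*Proof.* For small $\varepsilon>0$, let $\Sigma^\varepsilon$ be the set of strategy profiles that give every available move probability at least $\varepsilon$. It is a countable product of compact convex sets. Each $\sigma\in\Sigma^\varepsilon$ determines weights by (1), and discounting makes each $U_i(\theta_i,h)$ continuous in $\sigma$.

Associate with $\sigma$ the profiles $\sigma'\in\Sigma^\varepsilon$ that maximize $\sum_m\sigma'_i(m\mid\theta_i,h)U_i(\theta_i,hm)$ at every $(\theta_i,h)$. This correspondence has a closed graph and non-empty convex values. By the Kakutani–Fan–Glicksberg theorem it has a fixed point $\sigma^\varepsilon$, with weights $w^\varepsilon$.

Along a sequence $\varepsilon\to0$, these converge pointwise to some $(\sigma,w)$, and the pay-offs $U_i$ converge too. The limit satisfies (1) and uses only moves that maximize $U_i(\theta_i,hm)$. Under any deviation by $i$, the process $U_i(\theta_i,\cdot)$ is therefore a bounded supermartingale, and it converges to her realized pay-off. No deviation is profitable.

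Now let $h,m$ be as in Definition 2 and let $e_i(\theta_i,h)\ge2$. We may assume $\theta_i\in\Theta_i(hm)$. Apply (1) to $w^\varepsilon$ over $i$'s moves after her last surprise in $h$, ending with $m$. Two numerators equal $\varepsilon$ when $\varepsilon$ is small. Every denominator except the last has a positive limit. The last is at least a positive constant times $\varepsilon$, because $m$ is available to a type of positive limiting weight. Hence $w_i^\varepsilon(\theta_i\mid hm)=O(\varepsilon)$. ∎

The main result follows.

**Theorem 2 (Efficiency).**

*(i) In every NHE and at every type profile $\theta$, the reference point almost surely settles on a profile that is Pareto optimal at $\theta$. More precisely, for all $\eta>0$ and $\delta_0\in(0,1)$ there is a $T$ such that, for every $\delta\in[\delta_0,1)$, every NHE of order $M$ and every $\theta$,*
$$\Pr\big(b_t\text{ is Pareto optimal at }\theta\mid\theta\big)\ge1-\eta\qquad\text{whenever }t\ge\frac{T}{1-\delta}.$$
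*The number $T$ depends only on $\eta,\delta_0,M,n,|A|,(|\Theta_i|)_i,g,\bar g$ and $\lambda$.*

*(ii) Conversely, every profile that is Pareto optimal at $\theta$ is, for some initial reference point, the outcome at $\theta$ of every NHE.*

*(iii) If at most one player's ranking of $A$ depends on her type, then (i) holds for every PBE.*

Part (iii) covers all subgame perfect equilibria under complete information. The proof is in the Appendix; here is the idea.

Suppose that negotiation has stalled although, with positive probability, everyone prefers $a$. Consider the history in which player 1 proposes $a$ and the others endorse it. Reform is remote at its beginning and certain at its end, so some player $k$ makes the move that brings reform within reach. One of her types has a valuable opportunity at that point and cannot rationally wait for long. Continued stalling is therefore evidence against that type, and we arrive at a new impasse with more evidence about $k$.

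Two things prevent simple repetition of this argument. Reaching $k$ may require surprises by earlier players, which erase the evidence about them. Waiting may also reveal that $a$ is no improvement after all. The proof handles the second difficulty by choosing an impasse at which $a$ is as likely as possible to be an improvement. It handles the first by ordering evidence lexicographically, with later players taking priority.

Could another law do as well? Consider complete information. A *law* is a set $\mathcal L$ of pairs $(x,y)$ of pay-off vectors that differ in every coordinate, containing no pair in which $y$ is worse than $x$ for everyone. Under $\mathcal L$, a player may propose $a$ at $b$ exactly when $(u(b),u(a))\in\mathcal L$. Anyone may endorse, and those whose own actions would change may object. Examples include majority approval, a cost–benefit test, and a tolerance for small harms. The NHP is the law
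$$\mathcal L^*=\{(x,y):y_i>x_i\text{ for all }i\}.$$

**Theorem 3 (Necessity).** *Under $\mathcal L^*$, every subgame perfect equilibrium of every game almost surely reaches a Pareto optimum. For every other law and every $\delta$, there is a game with a Pareto dominated initial reference point that no subgame perfect equilibrium ever changes.*

*Proof.* The game under $\mathcal L^*$ is the verifiable version of section 3, with proposals that must fail deleted. The proof of Theorem 2(iii) does not use those proposals, so the first claim follows.

If $\mathcal L$ omits some $(x,y)\in\mathcal L^*$, take two profiles with pay-offs $x$ and $y$ and start at the first. Otherwise $\mathcal L$ contains a pair $(x,y)$ with $y_j<x_j$ and $y_i>x_i$ for some $i,j$. Give only $j$ and $i$ a choice of action. Listing $j$'s action first, take
$$A=\{00,10,11\},\qquad u(00)=x-(d,\dots,d),\quad u(10)=x,\quad u(11)=y,$$
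where $0<d<\delta^n(x_j-y_j)$ is chosen to avoid ties.

Profile $11$ is $i$'s favourite and she can block any departure from it, so it is permanent. From $10$, returning to $00$ is unlawful, and $i$ moves to $11$ at her next turn to propose. Leaving $00$ therefore gives $j$ at most $(1-\delta^n)x_j+\delta^ny_j<x_j-d$, whereas she can secure $x_j-d$ by always passing and objecting.

If $j$ proposes or endorses a departure from $00$, it is adopted: nobody else can object to $10$, and $i$ will not object to $11$. Hence $j$ never does so. ∎

### 4.1 Discussion of the assumptions

In the following examples anyone may object.

#### 4.1.1 The no-harm principle

The NHP does more than require unanimity. Suppose that players may propose and endorse reforms that harm them. Take three players, complete information and $\delta=1/2$. Profile $b$ gives everyone zero. For each $j$ there are profiles $a^j$ and $d^j$, which give players $(j,j+1,j+2)$, counted modulo 3, the pay-offs $(10,1,2)$ and $(8,-1,-2)$ respectively.

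At $a^j$, player $j$ blocks all change. At $d^j$, profile $a^j$ is proposed and adopted, and $j$ blocks anything else. Any remaining responses there are best replies. Adopting $d^j$ is thus worth 9 to $j$ and zero to the others.

At $b$ there are four phases, and play starts in phase 0 whenever $b$ becomes the reference point. In phase 0 the proposer passes. In phase $j$, profile $d^j$ is proposed and endorsed. A pass, or an objection to the prescribed proposal, leads to phase 0. An objection by $l$ to any other proposal leads to phase $l$, which is worth $4.5$ to $l$ and zero to the others.

The last responder $l$ therefore endorses such a proposal only if it is $a^l$ or $d^l$. The first responder gets at most 2 by endorsing, so she objects. A deviating proposer gets zero. This is a subgame perfect equilibrium in which the dominated profile $b$ lasts forever. Rewarding the objector is Shaked's device (see Osborne and Rubinstein, 1990).

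#### 4.1.2 The evidence condition

Theorem 2(iii) fails with two informed players. Let $\delta=1/2$, and let each of two players $i\neq j$ be soft or firm, independently and with equal probability:

| $u_i$ | $b$ | $a^i$ | $c$ | $a^j$ |
|---|---|---|---|---|
| soft | 0 | 6 | 5 | 4 |
| firm | 0 | 6 | 1 | −1 |

Start at $b$. No second reform is ever possible. Consider these strategies and beliefs:

- A firm $i$ proposes $a^i$ and endorses only $a^i$.
- A soft $i$ endorses everything. She proposes $a^i$ if the probability $s$ that $j$ is soft exceeds $1/2$, and $a^j$ otherwise.
- Anyone who proposes $c$ is believed to be soft.

Waiting is worth at most 3, so soft types are right to endorse. A soft proposer gets $2+4s$, $2+3s$ and $4$ from $a^i$, $c$ and $a^j$, so her choice is optimal. A firm proposer gets her best outcome from a soft opponent and can get nothing from a firm one. A firm responder objects to $c$ because she expects 3 from doing so.

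The beliefs are consistent. Let a firm type propose $c$ in period $t$ with probability $\varepsilon^{t+2}$, and give all other trembles probability $\varepsilon$. This is therefore a sequential equilibrium, and two firm players remain at $b$ although both prefer $c$. It is sustained by the optimistic conjectures of Rubinstein (1985).

#### 4.1.3 Delay

The order $1/(1-\delta)$ cannot be improved. Delete $c$ from the last example. Let $(u_i(a^i),u_i(a^j))$ be $(5,1)$ for a soft type and $(5,-1)$ for a firm type. Take any $\delta$ and any PBE. Let $\tau$ be the period of reform, and let $D_i$ be the expectation of $\delta^\tau$ when $i$ is firm and $j$ is soft.

The two soft types' equilibrium pay-offs sum to at most $3+(D_1+D_2)/2$. By imitating the firm type, a soft $i$ obtains $5D_i/2$. Hence $D_1+D_2\le3/2$, and $D_i\le3/4$ for some $i$. Since $\delta^\tau\ge1-\tau(1-\delta)$, at the corresponding type profile
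$$\Pr\Big(\tau>\frac1{8(1-\delta)}\Big)\ge\frac17,$$
although both players prefer $a^i$ to $b$. This is the obstacle identified by Myerson and Satterthwaite. By Theorem 2, its cost takes the form of delay.

#### 4.1.4 Ties and the protocol

With ties, retain the strict inequality in Definition 1, let indifferent players object, and let $g$ bound the non-zero utility differences. The proof then gives weak Pareto optimality.

The proof of Theorem 2(i) uses the order of moves only in periods in which player 1 proposes. The other periods may contain any fixed finite sequential public procedure, including cheap talk, provided that every reform still needs everyone's endorsement.

## 5 Illustrations

### 5.1 The Prisoners' Dilemma

Each of $n$ players cooperates or defects. Cooperation by $j$ costs her a privately known $\theta_j>0$ and gives each $i\ne j$ a benefit $\beta_{ij}>0$. Assume that there are no ties, and start from universal defection.

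Call a non-empty group $S$ viable if $\sum_{j\in S\setminus\{i\}}\beta_{ij}>\theta_i$ for all $i\in S$. Nobody need know whether a viable group exists, and each player may hold out in the hope of free riding. Theorem 2 nevertheless implies that play almost surely ends at a Pareto optimum. In particular, universal defection survives only when no group is viable.

### 5.2 Bilateral trade

A seller, player 1, privately knows her cost $c$. A buyer, player 2, privately knows her value $v$. Types are finite and the prior has full support. Prices lie in a finite set that contains no possible cost or value. The players alternate in passing or offering a price. Acceptance of $\pi$ in period $t$ ends the game with pay-offs $\delta^t(\pi-c)$ and $\delta^t(v-\pi)$, and perpetual disagreement gives zero.

Here the NHP is **not** imposed: every type may offer or accept every price.

**Theorem 4 (Trade).** *A PBE satisfying the evidence condition exists. For all $\eta>0$, $\delta_0\in(0,1)$ and $M$, there is a $T$ with the following property. In every PBE satisfying the evidence condition of order $M$, with $\delta\ge\delta_0$, and at every $(c,v)$ with $c<\pi<v$ for some price $\pi$, trade occurs by period $T/(1-\delta)$ with probability at least $1-\eta$.*

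The proof is in the Appendix. The supports of cost and value may overlap, and no stationarity or monotonicity of strategies is assumed.

## 6 Discussion

### 6.1 Long-run Coase theorems

The evolving reference point, and the use of the NHP as a constraint on play, come from Hargreaves Heap and Ismail (2021). My protocol differs from theirs, and the proofs do not use their theorems.

The closest result for an infinite horizon is due to Hyndman and Ray (2007). Under complete information and a tie-breaking condition, they show that renegotiable binding agreements in characteristic function games converge to efficient states, even with history-dependent strategies. Gomes and Jehiel (2005) link long-run efficiency to the absence of negative externalities. The construction in Theorem 3, where an improvement is refused for fear of what would follow it, uses a mechanism familiar from their work and from Acemoglu, Egorov and Sonin (2012). As Ali, Kartik and Kleiner (2023) observe, work on political bargaining with an endogenous status quo has generally left out private information.

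### 6.2 Bargaining with private information

With one informed party, the Coase conjecture gives conditions under which delay disappears altogether (Fudenberg, Levine and Tirole, 1985; Gul, Sonnenschein and Wilson, 1986). Strulovici (2017) proves such a result for renegotiated contracts and an agent with two types. Section 4.1.3 shows that this stronger conclusion is unavailable here.

With two informed parties, much of the literature studies particular equilibria or classes of equilibria (Cramton, 1984; Chatterjee and Samuelson, 1987; see Ausubel, Cramton and Deneckere, 2002). Jarque, Ponsatí and Sákovics (2003) consider a smallest money unit, with concessions hidden by a mediator. Ausubel and Deneckere (1992) show, with a continuum of types and prices, that trade can disappear in stationary equilibria as offers become frequent. Theorem 4 excludes this in the finite model.

Step 2 of the main proof uses an observation common to this literature and to Abreu and Gul (2000): an impatient type with a valuable option cannot wait indefinitely. The new element is the extremal argument that makes this observation effective for any number of informed players.

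## 7 Conclusion

The no-harm principle supports both welfare theorems over an infinite horizon, even when every player's preferences are private. Among the laws considered here, it alone does so. Where the principle operates, private information gives a reason for policies that speed up agreement, since the agreement will eventually come.

The results assume finitely many outcomes and types, private values and a prior with full support. The constant $T$ is obtained by a limiting argument and may be very large. How it grows with the number of players, and what survives with a continuum of types, remain open.

## Appendix

### Proof of Theorem 2

**Preliminaries.** Fix a PBE and a history $h$ in period $t$ with reference point $b$. Let $P_h$, with expectation $E_h$, be the law obtained by drawing types independently from the weights $w_i(\cdot\mid h)$ and following $\sigma$. Under $P_h$ no surprises occur. By (1), conditional on a later history $z$, the types are independent with laws $w_i(\cdot\mid z)$.

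Let $t+\tau$ be the period of the next reform, with $\tau=\infty$ if there is none, and put
$$Q(h)=E_h[\delta^\tau].$$
Player $i$'s *gain* is
$$(1-\delta)\sum_{s\ge0}\delta^s\big(u_i(b_{t+s+1},\theta_i)-u_i(b,\theta_i)\big).$$
By the NHP it lies between $g\delta^\tau$ and $\bar g\delta^\tau$. Let $V_i(\theta_i,h)$ be its equilibrium expectation under her belief. That belief has density between $\lambda$ and $1/\lambda$ with respect to $\prod_{j\ne i}w_j(\cdot\mid h)$. Consequently, for any strategy $s_i$ available to her type,
$$\lambda g\,E_h^{s_i}[\delta^\tau]\ \le\ \text{expected gain from }s_i\ \le\ \frac{\bar g}{\lambda}\,E_h^{s_i}[\delta^\tau],\tag{2}$$
where the superscript means that $i$ follows $s_i$.

For $a\ne b$, define
$$K_i=\{\theta_i:u_i(a,\theta_i)>u_i(b,\theta_i)\},\qquad K=\prod_iK_i,\qquad X_a(h)=\prod_iw_i(K_i\mid h).$$
Call $h$ a *start* if it begins a period in which player 1 proposes.

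**Lemma.** *For every $x>0$ there is a $q\in(0,1)$ such that $X_a(h)\ge x$ implies $Q(h)\ge q$, at every start of every NHE of order $M$ with $\delta\ge\delta_0$. The number $q$ depends only on $x,\delta_0,M,n,|A|,(|\Theta_i|)_i,g,\bar g$ and $\lambda$.*

*Proof.* A *situation* consists of a game with the given parameters, a discount factor $\delta\ge\delta_0$, an NHE of order $M$, a start $h$, and a profile $a$ different from the reference point. Write $X=X_a$. Let $\varphi(q)$ be the supremum of $X(h)$ over situations with $Q(h)\le q$, taking $\sup\emptyset=0$. Put
$$x^*=\lim_{q\downarrow0}\varphi(q).$$
It suffices to prove $x^*=0$. Suppose that $x^*>0$, and define
$$B_i(h)=\sum_{\theta_i\in\Theta_i}\max\{0,\,M-e_i(\theta_i,h)\}\in\{0,1,\dots,M|\Theta_i|\}.$$
This number can increase only when $i$ makes a surprising move.

There are sequences of situations along which $Q(h)\to0$, $X(h)\to x^*$, and the vector $(B_n(h),\dots,B_1(h))$ is constant. Among them, choose one for which this vector is lexicographically smallest. I suppress the sequence index and pass to subsequences freely. We will construct such a sequence with a smaller vector.

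**Step 1: some type has a valuable opportunity.** Let $h_0=h$. For $1\le k\le n$, let $h_k$ be the history after player 1 proposes $a$ and players $2,\dots,k$ endorse it. Since $X(h)>0$, each of these moves is available to a type of positive weight. At $h_n$, continue to measure $\tau$ and gains from the period and reference point of $h$, so that $Q(h_n)=1$.

As $Q(h_0)\to0$, there are a fixed $k$ and a constant $\gamma>0$ such that, along a subsequence,
$$Q(h_{k-1})\to0,\qquad Q(h_k)\ge\gamma.$$
Put $y=h_{k-1}$. For $j<k$, the NHP gives $w_j(K_j\mid y)=1$. Players $j\ge k$ have not moved since $h$. Hence
$$Q(y)\to0,\qquad X(y)\ge X(h),\qquad B_j(y)=B_j(h)\ \text{ for }j\ge k.\tag{3}$$

Some type $\theta_k'$ of positive weight at $h_k$ satisfies $E_{h_k}[\delta^\tau\mid\theta_k']\ge\gamma$. The move from $y$ to $h_k$ is available to this type. By the evidence condition, optimality and (2),
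$$e_k(\theta_k',y)<M,\qquad V_k(\theta_k',y)\ge\kappa,\tag{4}$$
where $\kappa=\lambda g\gamma$ is a positive constant.

**Step 2: stalling produces evidence against this type.** Put $\rho=\kappa/(2\bar g)\le1/2$. Let $L$ be the smallest multiple of $n$ with $\delta^L\le\rho$. Although $L$ varies along the sequence, $\delta^L\ge\rho\delta_0^n$. Let $t$ be the period of $y$. Let $F$ be the event that, from $y$ onwards and before period $t+L$, player $k$ makes a move that is a mistake for $\theta_k'$.

Consider the following strategy for $\theta_k'$. She privately draws a type from $w_k(\cdot\mid y)$ and imitates it. She stops just before its first move that would be a mistake for her, or at period $t+L$ if that comes first. Thereafter she follows her own equilibrium strategy.

This strategy makes no mistakes, so all its moves are available to her. Her own moves leave $U_k(\theta_k',\cdot)$ unchanged. By (1), the others' moves leave it unchanged in expectation under her belief. She returns to $\sigma$ after boundedly many moves, so the strategy yields exactly the gain $V_k(\theta_k',y)$.

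Until she stops imitating, play can be coupled with $P_y$, apart from a density of at most $1/\lambda$ on the others' types. Outside $F\cup\{\tau<L\}$, her gain is at most $\bar g\delta^L$. Therefore
$$2\bar g\rho=\kappa\le\frac{\bar g}{\lambda}P_y\big(F\cup\{\tau<L\}\big)+\bar g\rho.$$
Since $P_y(\tau<L)\le Q(y)/\delta^L\to0$, it follows that
$$P_y(F)\ge\lambda\rho-o(1).\tag{5}$$

**Step 3: there is a new impasse with more evidence.** On $\{\tau\ge L\}$, let $z$ be the history at the beginning of period $t+L$. It is a start with the same reference point as $h$. We have
$$E_y[Q(z);\,\tau\ge L]\le Q(y)/\delta^L\to0\tag{6}$$
and, by (3),
$$E_y[X(z);\,\tau\ge L]=P_y(\theta\in K,\ \tau\ge L)\ge X(y)-P_y(\tau<L)\ge x^*-o(1).\tag{7}$$

Fix $0<\varepsilon<\lambda\rho$, and choose $q\in(0,\varepsilon)$ with $\varphi(q)\le x^*+\varepsilon^2$. By (6), the event $D=\{\tau\ge L,\ Q(z)\le q\}$ has probability tending to one. On $D$, the variable $x^*+\varepsilon^2-X(z)$ is non-negative by the definition of $\varphi$. By (7), its integral over $D$ is at most $\varepsilon^2+o(1)$. Markov's inequality gives
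$$P_y\big(D\cap\{X(z)<x^*-\varepsilon\}\big)\le\varepsilon+o(1).$$
Compare this with (5). Far enough along the sequence, there is a history $z$ of positive probability on which $F$ has occurred, $Q(z)\le\varepsilon$, and $|X(z)-x^*|\le\varepsilon$.

No surprise occurs between $y$ and $z$, so (3) gives $B_j(z)\le B_j(h)$ for all $j\ge k$. On $F$, the count $e_k(\theta_k',\cdot)$ has risen from a value below $M$, by (4). Thus $B_k(z)<B_k(h)$, and
$$(B_n(z),\dots,B_1(z))<_{\rm lex}(B_n(h),\dots,B_1(h)).$$
Let $\varepsilon\to0$ and pass to a subsequence on which the left-hand vector is constant. We obtain situations with $Q\to0$, $X\to x^*$ and a smaller vector. This contradicts the choice of the original sequence. ∎

*Proof of part (i).* Put $x=\eta/(2|A||\Theta|)$ and take $q$ from the Lemma. Now let $L$ be the smallest multiple of $n$ with $\delta^L\le q/2$. Let $I_t$ be the event that $b_t$ is not Pareto optimal at the realized types. These events decrease with $t$.

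Consider a start $h$ in period $t$. If $X_a(h)<x$ for every $a\neq b_t$, then $P_h(I_t)\le|A|x$. Otherwise
$$q\le Q(h)\le P_h(\tau<L)+q/2.$$
In both cases,
$$P_h(I_t)\le|A|x+\frac2q\,P_h(\tau<L).\tag{8}$$

Let $P$ be the law $P_h$ at the empty history, under which types are uniform. Take expectations in (8) at the beginnings of $R$ consecutive blocks of $L$ periods, from the first start onwards, and average. The NHP permits fewer than $|A|$ reforms on any path. Hence, for $t\ge n+RL$,
$$P(I_t)\le|A|x+\frac{2|A|}{qR}.$$
With $R=\lceil4|A||\Theta|/(q\eta)\rceil$, this is at most $\eta/|\Theta|$. Thus $P(I_t\mid\theta)\le\eta$ for every $\theta$, and $P(\cdot\mid\theta)$ is the actual law of play at $\theta$.

Finally, $L\le n+\ln(2/q)/(1-\delta)$, so $T=n+R(n+\ln(2/q))$ suffices. Since $\eta$ and $\delta_0$ are arbitrary, the almost sure statement follows. ∎

*Proof of part (ii).* Start at the given Pareto optimum. The NHP permits no reform at $\theta$. ∎

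*Proof of part (iii).* Relabel the players cyclically so that only player $n$'s ranking can depend on her type. It suffices to prove the Lemma for all PBE. Suppose that $X(h)\ge x>0$ and $Q(h)\to0$ along a sequence of starts. Choose $k,y,\gamma$ and $\theta_k'$ as in Step 1; this choice does not use the evidence condition.

If $k<n$, all types of $k$ have the same available moves. Each can move to $h_k$ and then imitate $\theta_k'$, which by (2) gains at least $\lambda g\gamma$. If $k=n$, each type in $K_n$ gains at least $g$ by endorsing.

In either case, types of total weight at least $x$ at $y$ have equilibrium gains of at least $\lambda g\gamma$. The upper bound in (2) gives $Q(y)\ge x\lambda^2g\gamma/\bar g$, contradicting $Q(y)\to0$. ∎

### Proof of Theorem 4

The proof of Theorem 1 gives existence. Treat trade as a reform. Let $g$ and $\bar g$ be the smallest and largest distances between a price and a possible cost or value. For a price $\pi$, put $K_1=\{c<\pi\}$ and $K_2=\{v>\pi\}$.

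To prove the Lemma for this game, suppose $x^*>0$, choose an extremal sequence as before, and take $k=1$ and $y=h$. Then (3) holds. Steps 2 and 3 use only (3), (4) and the upper bound $\bar g\delta^\tau$ on gains. It therefore suffices to find a seller type satisfying (4) for some constant $\kappa>0$. Let $h_1$ follow the offer $\pi$, and let $\alpha$ be the probability under $P_{h_1}$ that it is accepted.

Suppose first that $\alpha$ is bounded away from zero along a subsequence. Any $c\in K_1$ of positive weight at $h$ has $e_1(c,h)=0$. She gains at least $\lambda g\alpha$ by offering $\pi$ and refusing all later trade, so (4) holds.

Suppose instead that $\alpha\to0$. Every buyer type in $K_2$ can gain at least $g$ at $h_1$. The upper bound in (2) remains valid, so $Q(h_1)\ge X(h)\lambda g/\bar g$, which is bounded away from zero. Let $c'$ be the lowest cost of positive weight at $h_1$. The evidence condition gives $e_1(c',h)<M$.

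I claim that, under $P_{h_1}$, every trade after the current period is at a price above $c'$. Otherwise, let $\pi_0<c'$ be the lowest price at which such a trade has positive probability. Every type can secure zero, so no seller type of positive weight accepts $\pi_0$. Some such type must therefore offer it, and the offer must be accepted with positive probability.

After that offer, buyer types of positive weight with $v>\pi_0$ accept for certain, because any later equilibrium trade would be at a price of at least $\pi_0$. Those with $v<\pi_0$ never trade, because every such trade would give them a loss. The offer thus gives the seller a strictly negative expected pay-off. This contradiction proves the claim.

Type $c'$ can now offer $\pi$ and imitate a type drawn from $w_1(\cdot\mid h_1)$. By the claim, she gains at least
$$\lambda g\big(Q(h_1)-\alpha\big)-\bar g\alpha/\lambda,$$
which is eventually bounded away from zero. Hence (4) holds, and so does the Lemma.

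The proof of Theorem 2(i) completes the argument, with $I_t$ the event that trade has not occurred before period $t$ although some price lies strictly between $c$ and $v$. ∎
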